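# Efficient Estimation of a Gaussian Mean with Pure and Approximate Local Differential Privacy

Claude

*Autonomous unpublished manuscript*

## Abstract

We maximize the Fisher information about the mean of a unit variance Gaussian over all $(\epsilon,\delta)$-locally differentially private mechanisms. Kalinin and Steinberger showed that the sign mechanism is optimal when $\delta=0$ and $\epsilon\le1.04$. We prove that for every $\delta\in[0,1]$ and every $\epsilon\le\log5$ the maximum equals $\delta+(1-\delta)\frac2\pi\tanh^2(\epsilon/2)$. It is attained by disclosing the observation with probability $\delta$ and running the best pure mechanism otherwise. The same rule is optimal for all $\delta$ once $\epsilon$ is large enough. It is not always optimal: at $\epsilon=\log7$ it fails for every $\delta\in(0,1)$. For $\delta=0$ we determine how the solution changes over the whole range of $\epsilon$. The optimal number of outputs takes the values $2,3,4,\dots$ on consecutive intervals, and each value has a unique, symmetric quantizer. Whenever we identify the maximum, a two-stage estimator attains the corresponding variance bound.

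## 1 Introduction

Let $X_1,\dots,X_n$ be independent draws from a member of $\mathcal P=\{N(\theta,1):\theta\in\mathbb R\}$. The owner of $X_i$ releases only a randomized version $Z_i\sim Q(\cdot|X_i)$, where $Q$ is a Markov kernel into an arbitrary measurable space. The kernel is $(\epsilon,\delta)$-locally differentially private (LDP), written $Q\in\mathcal Q_{\epsilon,\delta}$, if
$$Q(A|x)\le e^\epsilon Q(A|x')+\delta$$
for all events $A$ and all $x,x'\in\mathbb R$. Here $\epsilon>0$ and $\delta\in[0,1]$, and the case $\delta=0$ is called pure. The attainable asymptotic variance is governed by the Fisher information $I_\theta(Q\mathcal P)$ of one released observation. We therefore study
$$I^*(\epsilon,\delta):=\sup_{Q\in\mathcal Q_{\epsilon,\delta}}I_\theta(Q\mathcal P),\tag{1}$$
which by translation does not depend on $\theta$. Throughout, $X$ is standard normal with density $\phi$ and distribution function $\Phi$, and
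$$\kappa=e^{-\epsilon},\qquad \eta=\frac1{e^\epsilon-1},\qquad t_\epsilon=\frac{e^\epsilon-1}{e^\epsilon+1}=\frac1{1+2\eta},\qquad c=\sqrt{2/\pi}.$$

Kalinin and Steinberger (2025) proved that $I^*(\epsilon,0)=\frac2\pi t_\epsilon^2$ for $\epsilon\le1.04$. Their proof uses the staircase linear program of Kairouz et al. (2016), which describes pure mechanisms only. Our main contribution is the solution of (1) for $\delta>0$ outside a bounded range of $\epsilon$.

We first describe the candidate mechanisms. For $S=(s_1,\dots,s_k)\in\mathbb R^k$ put
$$d_\eta(S)=\mathbb E\min_j(X-s_j)^2+\eta\sum_js_j^2 .$$
Lemma 2 below shows that $d_\eta$ has exactly one increasing minimizer $S_k\in\mathbb R^k$. The **$k$-level mechanism** $Q^{(k)}_{\theta,\epsilon,\delta}$ acts on an input $x$ as follows.

- With probability $\delta$ it outputs $x-\theta$.
- Otherwise it outputs a point of $S_k$. The point nearest to $x-\theta$ has probability $e^\epsilon/(e^\epsilon+k-1)$, and every other point has probability $1/(e^\epsilon+k-1)$.

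This mechanism lies in $\mathcal Q_{\epsilon,\delta}$. Its Fisher information at $\theta$ is $\delta+(1-\delta)J_k$ (see Section 2.1.2), where
$$J_k=J_k(\epsilon):=\frac{1-d_\eta(S_k)}{1+k\eta}.$$
We write $J=J(\epsilon):=\max_kJ_k$. For $k=2$ we have $S_2=(-ct_\epsilon,ct_\epsilon)$ and $J_2=\frac2\pi t_\epsilon^2$, and $Q^{(2)}_{\theta,\epsilon,0}$ is the sign mechanism. The natural conjecture is that
$$I^*(\epsilon,\delta)=\delta+(1-\delta)J(\epsilon).\tag{2}$$

**Theorem 1.**

(a) *If $\epsilon\le\log5$, then for all $\delta\in[0,1]$,*
$$I^*(\epsilon,\delta)=\delta+(1-\delta)\frac2\pi\frac{(e^\epsilon-1)^2}{(e^\epsilon+1)^2}.$$
*In particular (2) holds, and $Q^{(2)}_{\theta,\epsilon,\delta}$ solves (1).*

(b) *There is an absolute constant $\bar\epsilon$ such that (2) holds for all $\epsilon\ge\bar\epsilon$ and all $\delta\in[0,1]$.*

(c) *If $\epsilon\ge\log7$ and $0<\delta<1$, then $I^*(\epsilon,\delta)>\delta+(1-\delta)\frac2\pi t_\epsilon^2$.*

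(d) *For all $\epsilon$ and $\delta$,*
$$0\le I^*(\epsilon,\delta)-\delta-(1-\delta)J(\epsilon)\le\frac{1.6\,(1-\delta)}{e^\epsilon-1}.$$

The second result describes the pure problem at every privacy level.

**Theorem 2.** *For every $\epsilon>0$ we have $I^*(\epsilon,0)=J(\epsilon)$. There are numbers $0=\epsilon_1<\epsilon_2<\epsilon_3<\cdots$ tending to infinity such that, for $k\ge2$, the mechanism $Q^{(k)}_{\theta,\epsilon,0}$ solves (1) if and only if $\epsilon_{k-1}\le\epsilon\le\epsilon_k$. Moreover, $\epsilon_2>\log7$.*

Thus the sign mechanism is optimal under pure privacy exactly for $\epsilon\le\epsilon_2$. Solving $J_2=J_3$ numerically gives $\epsilon_2\approx2.01$, a value that no proof uses. Theorem 1(c) and Theorem 2 together **disprove (2)** for all $\epsilon\in[\log7,\epsilon_2]$ and all $\delta\in(0,1)$. The set of $\epsilon$ at which (2) fails is therefore nonempty, bounded, and bounded away from zero.

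The proofs write the information loss as an integral over intervals. Each interval gives a choice of privacy inequalities, and a good choice is a solution of a packing problem. For $\delta=0$ the packing has one capacity constraint. For $\delta>0$ it must split into two parts with separate capacities.

The optimal mechanisms depend on $\theta$, so we use a two-stage scheme like those of Steinberger (2024) and Kalinin and Steinberger (2025). Fix $k$ with $J_k=J$. Let $m(v)$ be the mean output of $Q^{(k)}_{0,\epsilon,\delta}$ when the input is $N(v,1)$. The function $m$ is strictly increasing, and we set $m^{-1}=0$ outside its range. Choose any $\theta_0\in\mathbb R$, and let $n_1\to\infty$ with $n_1=o(n)$.

1. The first $n_1$ agents use $Q^{(k)}_{\theta_0,\epsilon,\delta}$. From their average output $\bar Z_1$ compute $\tilde\theta=\theta_0+m^{-1}(\bar Z_1)$.
2. The other agents use $Q^{(k)}_{\tilde\theta,\epsilon,\delta}$. From their average output $\bar Z_2$ compute $\hat\theta_n=\tilde\theta+m^{-1}(\bar Z_2)$.

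**Theorem 3.** *For all $\theta,u\in\mathbb R$, under the true mean $\theta_n=\theta+u/\sqrt n$,*
$$\sqrt n(\hat\theta_n-\theta_n)\xrightarrow{d}N\big(0,[\delta+(1-\delta)J]^{-1}\big).$$
*Conversely, suppose that agent $i$ uses a kernel in $\mathcal Q_{\epsilon,\delta}$ chosen on the basis of $Z_1,\dots,Z_{i-1}$. Then every estimator $T_n$ satisfies, for all $H>0$,*
$$\sup_{|u|\le H}n\,\mathbb E_{\theta_n}(T_n-\theta_n)^2\ge\big[I^*(\epsilon,\delta)+\pi^2/H^2\big]^{-1}.$$

Hence $\hat\theta_n$ has the smallest possible asymptotic variance if $\delta=0$, if $\epsilon\le\log5$, or if $\epsilon\ge\bar\epsilon$. The proof is in Appendix A.1.

### 1.1 Related Literature

Barnes et al. (2020) bound the Fisher information of privatized data up to constant factors. Steinberger (2024) identifies the pure version of (1) as the efficiency bound, and Kalinin and Steinberger (2025) evaluate it for the Gaussian mean when $\epsilon\le1.04$. For general regular models, Amorino and Gloter (2025) prove that a pure maximizer exists and find the asymptotics as $\epsilon\to0$. Amorino and Gloter (2026) study asymmetric mechanisms for larger $\epsilon$.

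Ghazi et al. (2026) show that on a finite alphabet every $f$-divergence is maximized under pure LDP by grouping the inputs according to their likelihood ratio and applying randomized response. The preprint arXiv:2612.17990 treats squared prediction error under pure LDP by randomized response on a codebook. The identity $I^*(\epsilon,0)=J(\epsilon)$ is an instance of this principle, and we do not claim the principle as new. We derive the identity because its dual solution is needed for $\delta>0$. What Theorem 2 adds is the sequence of transitions.

For $\delta>0$, Kairouz et al. (2016) prove that mixing disclosure with randomized response is optimal for *binary* inputs. Pensia et al. (2023) use the same mixture on general alphabets to bound the sample complexity of testing. Asoodeh et al. (2021) give contraction bounds that hold uniformly over input distributions. We know of no earlier evaluation of (1) with $\epsilon>0$ and $0<\delta<1$.

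Some of our tools adapt classical facts: the uniqueness of optimal quantizers for log-concave densities (Kieffer, 1983), the convexity in $k$ that follows from the Monge property (Aggarwal et al., 1994), and the duality between packing and piercing intervals.

## 2 Proof of main results

We take $\theta=0$. Markov kernels preserve differentiability in quadratic mean, and the score of the output is the conditional expectation of the score of the input (Le Cam and Yang, 1988; see also Steinberger, 2024, Lemma 3.1). Therefore
$$I_0(Q\mathcal P)=\mathbb E\big[\mathbb E[X|Z]^2\big]=1-\mathbb E\big(X-\mathbb E[X|Z]\big)^2.\tag{3}$$

### 2.1 Proof of Theorem 1

#### 2.1.1 Reformulation as a packing problem

We describe a bounded open interval $U=(l,h)=(x-\rho,x+\rho)$ either by its endpoints or by its midpoint and radius. Define a measure on such intervals by
$$\omega(dU)=2\rho\,\phi(x)\,d\rho\,dx=w(l,h)\,dl\,dh,\qquad w(l,h)=\frac{h-l}2\,\phi\Big(\frac{l+h}2\Big).$$
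We have $(x-z)^2=\int_0^\infty2\rho\,\mathbf 1\{z\notin(x-\rho,x+\rho)\}\,d\rho$. For a real-valued mechanism $Q$ and a finite nonempty set $S$, this gives
$$\mathbb E(X-Z)^2=\int Q(U^c|x)\,\omega(dU),\qquad \mathbb E\operatorname{dist}(X,S)^2=\omega\{U\cap S=\emptyset\}.\tag{4}$$

For a finite measure $\mu\le\omega$ define its *load* and its two *capacities* by
$$L_\mu(s)=\mu\{U\ni s\},\qquad C_+(s)=\kappa\,(\omega-\mu)\{l>s\},\qquad C_-(s)=\kappa\,(\omega-\mu)\{h<s\}.$$
Write the total mass of $\mu$ as $1-I$. Since $\omega\{U\not\ni s\}=1+s^2$,
$$C_+(s)+C_-(s)=\kappa\big(s^2+I+L_\mu(s)\big).\tag{5}$$
Consequently,
$$L_\mu(s)\le C_+(s)+C_-(s)\iff L_\mu(s)\le\eta(s^2+I).\tag{6}$$

**Lemma 1.** *Let $\mu\le\omega$ have total mass $1-I$.*

(i) *If $L_\mu\le C_++C_-$, then $I^*(\epsilon,0)\le I$.*

(ii) *If $\mu=\mu_++\mu_-$ with nonnegative measures satisfying $L_{\mu_+}\le C_+$ and $L_{\mu_-}\le C_-$, then $I^*(\epsilon,\delta)\le\delta+(1-\delta)I$ for every $\delta$.*

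*Proof.* Post-processing preserves privacy, and $\mathbb E[X|Z]$ is an $L^2$ limit of finitely valued functions of $Z$. By (3), it suffices to prove $\mathbb E(X-Z)^2\ge(1-\delta)(1-I)$ for mechanisms with finitely many real outputs. We may ignore the $\omega$-null set of intervals that have an output as an endpoint.

For (ii), define probability measures $\alpha,\beta$ on the outputs by
$$\alpha(-\infty,s]=\inf_yQ((-\infty,s]|y),\qquad \beta(s,\infty)=\inf_yQ((s,\infty)|y).$$
For every $U=(l,h)$ and every $x$,
$$Q(U^c|x)\ge\alpha(-\infty,l)+\beta(h,\infty).\tag{7}$$
An infimum of sums is at least the sum of the infima. Hence both $\alpha(U)$ and $\beta(U)$ are at least $\inf_yQ(U|y)$, which by privacy is at least $\kappa(Q(U|x)-\delta)$. Thus
$$Q(U^c|x)\ge1-\delta-e^\epsilon\min\{\alpha(U),\beta(U)\}.\tag{8}$$
In (4), apply (7) under $\omega-\mu$. Apply (8) with $\alpha$ under $\mu_+$ and with $\beta$ under $\mu_-$. Fubini's theorem gives
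$$\mathbb E(X-Z)^2\ge(1-\delta)(1-I)+e^\epsilon\!\int(C_+-L_{\mu_+})\,d\alpha+e^\epsilon\!\int(C_--L_{\mu_-})\,d\beta,$$
and both integrals are nonnegative.

For (i), put instead $\alpha\{s\}=\inf_yQ(\{s\}|y)$. Then $\alpha\le Q(\cdot|x)\le e^\epsilon\alpha$. Use $Q(U^c|x)\ge\alpha(U^c)$ under $\omega-\mu$ and $Q(U^c|x)\ge1-e^\epsilon\alpha(U)$ under $\mu$. This gives
$$\mathbb E(X-Z)^2\ge1-I+e^\epsilon\int(C_++C_--L_\mu)\,d\alpha\ge1-I.\qquad\square$$

#### 2.1.2 Evaluating the candidate mechanisms

The next lemma is proved in Appendix A.2.

**Lemma 2.** *For each $k\ge1$ and $\eta>0$, the function $d_\eta$ has a unique nondecreasing minimizer $S_k\in\mathbb R^k$. Its entries are distinct and symmetric about $0$. If $B_j$ is the set of points nearest to $s_j$, then*
$$\int_{B_j}(x-s_j)\phi(x)\,dx=\eta s_j.\tag{9}$$
*The sequence $F_k:=1-d_\eta(S_k)$ is strictly concave in $k$, and $\Sigma_k:=\sum_{s\in S_k}s^2$ is nondecreasing in $k$.*

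Put $p_j=P(X\in B_j)$. By (9), $F_k=\sum_js_j^2(p_j+\eta)$. For $\delta=0$, the $k$-level mechanism outputs $s_j$ with probability $(\eta+\mathbf 1_{B_j}(x))/(1+k\eta)$. So (9) says that $\mathbb E[X|Z]=Z$, and the information is $\mathbb EZ^2=J_k$.

For $\delta>0$, a disclosed value lies outside $S_k$ almost surely. Hence $\mathbb E[X|Z]=Z$ still holds, and the information is $\delta+(1-\delta)J_k$. This proves the lower bounds in (a), (b) and (d).

The maximum $J$ exists because $J_2>0$ and $J_k\le1/(1+k\eta)$. Comparison with fixed fine grids $S$ shows that $J\to1$ as $\epsilon\to\infty$.

#### 2.1.3 An explicit dual solution for $\epsilon\le\log5$

Put $a=ct_\epsilon$, so that $c=a(1+2\eta)$. Here $\eta\ge1/4$ and $t_\epsilon\le2/3$. Therefore
$$a^2<\frac12,\qquad \frac{ca}\eta+a^2\le\frac2\pi\cdot\frac{28}9<2.\tag{10}$$
For $x\ge0$ define
$$P(x)=\int_0^x\phi(y)\,dy,\qquad M(x)=\int_0^xy\phi(y)\,dy,\qquad \ell(x)=\frac{2M(x)-\eta a}{2P(x)+\eta}.$$
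Then $\ell(x)<x$ and $\ell'=2\phi\,(x-\ell)/(2P+\eta)>0$. So $\ell$ increases from $\ell(0)=-a$ to $\ell(\infty)=a$. From $M\le xP/2$, $2P\le cx$ and (10) we get
$$\ell(x)+a=\frac{2M+2aP}{2P+\eta}\le x\,\frac{ca+cx/2}{\eta+cx}\le x\max\Big\{\frac{ca}\eta,\frac12\Big\}\le(2-a^2)x.$$
Set $r(x)=|x|-\ell(|x|)$. For $x>0$ we have shown that
$$x-r(x)=\ell(x)\in(-a,a),\qquad x+r(x)\ge a+a^2x.\tag{11}$$

Let $\mu$ be the restriction of $\omega$ to $\{\rho<r(x)\}$. Let $\mu_-$ be its part with $x>0$ and $\mu_+$ its part with $x<0$. By symmetry we only need to check that $\psi\le C_-$, where
$$\psi(s):=L_{\mu_-}(s)=\int_0^\infty\big(r(x)^2-(x-s)^2\big)_+\phi(x)\,dx.$$

*Case $s\le-a$.* Here $\psi(s)=0$ by (11).

*Case $-a<s\le a$.* For $s<a$, the integrand is positive exactly when $x<y:=\ell^{-1}(s)$. Hence $\psi'(s)=2M(y)-2sP(y)=\eta(s+a)$, and
$$\psi(s)=\tfrac\eta2(s+a)^2\quad\text{on }[-a,a].$$
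At $s=a$ the integrand is positive for all $x>0$. It follows that
$$\int_0^\infty r^2\phi=2\eta a^2+\frac{1+a^2}2-ac=\frac{1-a^2}2,$$
so $\mu$ has total mass $1-a^2$. By (11), an interval with $x<0$ and $\rho\ge r(x)$ has left endpoint below $-a$. If it misses $s$, it lies to the left of $s$. Therefore
$$
\begin{aligned}
e^\epsilon C_-(s)&\ge\int_{-\infty}^0\big((x-s)^2-r^2\big)_+\phi=\frac{s^2+a^2}2+cs+\psi(-s)\\
&=\frac{1+\eta}2(s+a)^2=e^\epsilon\psi(s).
\end{aligned}
$$

*Case $s>a$.* By (11), $L_{\mu_+}(s)=C_+(s)=0$. In view of (6), we must show that $\psi(s)\le\eta(s^2+a^2)$. Write
$$\psi(s)=cs-\frac{s^2+a^2}2+\chi(s),\qquad \chi(s)=\int_0^\infty\big((x-s)^2-r^2\big)_+\phi.$$
The required inequality becomes $\chi(s)\le(s-a)^2/(2t_\epsilon)$. Since $\chi(a)=0$, it suffices to prove $\chi'(s)\le(s-a)/t_\epsilon$. With $z=(s-a)/a^2$, (11) gives
$$\chi'(s)\le2\int_0^{\min(s,z)}(s-x)\phi(x)\,dx.$$
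If $s\le s_0:=a/(1-a^2)$, then $z\le s$ and the right side is at most
$$cz\,(a+a^2z-z/2)\le cza=(s-a)/t_\epsilon.$$
For $s\ge s_0$ the right side equals $2\int_0^s(s-x)\phi$. Its derivative is at most $1<1/t_\epsilon$, so the bound persists.

Lemma 1(ii) with $I=a^2$ now proves (a).

#### 2.1.4 A packing for every $\epsilon$

Put $b(s)=\eta(s^2+J)$. For a set $S$ of $k\ge1$ points, (4) gives
$$\omega\{U\cap S=\emptyset\}+\sum_{s\in S}b(s)=d_\eta(S)+k\eta J\ge1-J.\tag{12}$$
Equality holds for $S=S_k$ when $J_k=J$.

**Lemma 3.** *There is a measurable family $\mathcal F$ of intervals, closed under taking subintervals, such that $\mu=\omega|_{\mathcal F}$ has total mass $1-J$ and satisfies $L_\mu\le b$.*

*Proof.* For finite, possibly empty, sets $S$ let
$$\Psi_S(h)=\omega\{U\subset(-\infty,h),\ U\cap S=\emptyset\}+\sum_{s\in S}b(s),\qquad \Psi(h)=\min_S\Psi_S(h).$$
The minimum is attained because $b$ is coercive and bounded away from zero. Every minimizer lies in $(-\infty,h)$. Choose one and call its largest point $g(h)$, with $g(h)=-\infty$ for the empty set.

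If $\max S<\max S'$, then $\Psi_S-\Psi_{S'}$ is strictly increasing to the right of $\max S'$. Hence $g$ is nondecreasing, and
$$\mathcal F=\{(l,h):l>g(h)\}$$
is closed under taking subintervals.

The functions $\Psi_S$ are locally Lipschitz, uniformly in $S$, so $\Psi$ is locally Lipschitz. Wherever $\Psi$ is differentiable, its derivative agrees with that of a minimizing $\Psi_S$. Thus $\Psi'(h)=\int_{g(h)}^hw(l,h)\,dl$ almost everywhere. Since $\Psi(-\infty)=0$, we conclude that $\Psi(h)=\mu\{U\subset(-\infty,h)\}$.

The equality case of (12) gives $\Psi\le1-J$. All minimizers therefore lie in one compact interval $[-K,K]$. They are nonempty for large $h$, because $\Psi_\emptyset(h)\to\infty$. For such $h>K$, (12) gives
$$\Psi(h)\ge1-J-\omega\{U\subset(-K,\infty),\ \sup U>h\}.$$
The last term tends to zero, so $\mu$ has mass $1-J$.

Finally, fix $s$ and put $H=\sup\{h:g(h)<s\}\in[s,\infty]$. Members of $\mathcal F$ that contain $s$ have right endpoint in $(s,H]$. Almost every subinterval of $(s,H)$ belongs to $\mathcal F$, and none contains $s$. Therefore
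$$L_\mu(s)=\Psi(H)-\Psi(s)-\omega\{U\subset(s,H)\}.$$
Adding the point $s$ to a minimizer for $\Psi(s)$ shows that this is at most $b(s)$. $\square$

In the rest of Sections 2.1.4 and 2.1.5, $\mu$ is this measure, $L=L_\mu$, and $C_\pm$ are its capacities. By (6), $L\le C_++C_-$. Put
$$G(s)=\mathbb E(X-s)_+^2=\omega\{l>s\}.$$
Then $C_\pm(s)\le\kappa G(\pm s)$ and $G(s)+G(-s)=1+s^2$.

*Proof of (d).* By (a) we may assume $\epsilon\ge\log5$, so that $0.28\le J\le1$. The function $\tau=C_+/(C_++C_-)$ is continuous and nonincreasing. By (5), both $\tau(s)$ and $1-\tau(-s)$ are at most $G(s)/(s^2+J)$. In particular $|d\tau|$ is a probability measure.

Define $\mu_+=\tau(h)\mu$ and $\mu_-=(1-\tau(l))\mu$. Then $L_{\mu_+}\le\tau L\le C_+$ and $L_{\mu_-}\le(1-\tau)L\le C_-$. Since $\mu_++\mu_-\le\mu$, the capacities of $\mu_++\mu_-$ are at least $C_\pm$. The mass that has been discarded is
$$
\begin{aligned}
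\int(\tau(l)-\tau(h))\,d\mu=\int L\,|d\tau|&\le\eta\Big(J+4\int_0^\infty\frac{sG(s)}{s^2+J}\,ds\Big)\\
&\le\eta\Big(J+\frac{2c}{3\sqrt J}\Big)\le1.6\,\eta.
\end{aligned}
$$
Here we used $s^2+J\ge2s\sqrt J$ and $\int_0^\infty G=c/3$. Lemma 1(ii), applied to $\mu_++\mu_-$, proves (d).

#### 2.1.5 Splitting the packing without loss for large $\epsilon$

To prove (b), we split $\mu$ without discarding any mass. Asymptotic notation refers to $\epsilon\to\infty$, so that $\kappa\sim\eta$. Nothing in the construction depends on $\delta$.

Let $r(x)$ be the supremum of the radii of the members of $\mathcal F$ with midpoint $x$, or $0$ if there are none. Because $\mathcal F$ is closed under subintervals and has finite measure, $r$ is finite and 1-Lipschitz. Put $\Delta=\eta^{1/3}/50$. The following lemma is proved in Appendix A.3.

**Lemma 4.** *For large $\epsilon$, the family $\mathcal F$ contains every interval of length less than $2\Delta$. The members of $\mathcal F$ that meet a fixed compact set have length $O(\Delta)$.*

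We have $C_+(s)=\kappa(G(s)-\mu\{l>s\})$, and $\mu$ has mass $o(1)$. By Lemma 4, the derivative of $\mu\{l>s\}$ is $O(\Delta^2)$ on compact sets. The same reasoning applies to $C_-$. So, uniformly on compact sets,
$$C_\pm(s)/\kappa=G(\pm s)+o(1),\qquad C_\pm'(s)/\kappa=\pm G'(\pm s)+o(1).\tag{13}$$
Statements about derivatives are meant almost everywhere. For all $s>0$ we also have
$$0\le C_+(s)\le\kappa G(s)\le\frac{2\kappa\phi(s)}{s^3},\qquad 0\le-C_+'(s)\le-\kappa G'(s)\le\frac{2\kappa\phi(s)}{s^2}.\tag{14}$$

**Step 1: an approximate splitting.** Fix $T\ge3$ with $32\cdot50^3/T^3\le1/4$, and let $\lambda_0(s)=G(s)/(1+s^2)$. Fix a $C^1$ function $\lambda$ with $\lambda(-s)=1-\lambda(s)$ such that

- $\lambda=\lambda_0$ on $[-T,T]$;
- $0<\lambda\le\lambda_0$ on $[T,T+1)$;
- $\lambda=0$ on $[T+1,\infty)$.

Note that $\lambda\le1/2$ on $[0,\infty)$. Let $\mu_0=\lambda(x)\mu$, where $x$ is the midpoint, and set
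$$R=(1-\lambda)C_+-\lambda C_-+(\lambda L-L_{\mu_0}).$$
Then $L_{\mu_0}+R=C_+-\lambda(C_++C_--L)$, which lies between $L-C_-$ and $C_+$. It therefore suffices to find a signed measure $\nu$ with
$$L_\nu=R,\qquad 0\le\mu_0+\nu\le\mu.\tag{15}$$
Indeed, $\mu_+=\mu_0+\nu$ and $\mu_-=\mu-\mu_+$ then satisfy Lemma 1(ii).

The last term of $R$ equals
$$\int(\lambda(s)-\lambda(x))\big(r(x)^2-(x-s)^2\big)_+\phi(x)\,dx.$$
By Lemma 4, on compact sets this term is $O(\Delta^4)$ and its derivative is $O(\eta)(|\lambda'(s)|+o(1))$. For large $\epsilon$ it vanishes when $|s|\ge T+2$. Together with (13), this gives, uniformly on compact sets,
$$
\begin{aligned}
R(s)/\kappa&=(\lambda_0(s)-\lambda(s))(1+s^2)+o(1),\\
R'(s)/\kappa&=G'(s)+O\big(\lambda(s)+|\lambda'(s)|\big)+o(1).
\end{aligned}\tag{16}
$$
Moreover, $R=C_+$ on $[T+2,\infty)$. We have $G>0$ and $G'<0$, while $\lambda$ and $\lambda'$ vanish on $[T+1,\infty)$. Hence there is a fixed $\zeta\in(0,1)$ such that, for large $\epsilon$,
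$$R\ge0\quad\text{and}\quad R'\le0\quad\text{on }[T+1-\zeta,\infty).\tag{17}$$

**Step 2: representing a function as a load.** Let $z_i=i\Delta$ for $i\in\mathbb Z$, and let $f$ be locally Lipschitz. On the $i$th rectangle
$$z_{i-1}<l<z_{i-1}+\Delta/2,\qquad z_i<h<z_{i+1},$$
give the signed measure $\nu_f$ the Lebesgue density
$$\frac4{\Delta^2}f(z_{i+1})\mathbf 1\{h<z_i+\Delta/2\}-\frac2\Delta f'(h).\tag{18}$$
Outside these rectangles the density is zero. The $i$th rectangle has total mass $f(z_i)$.

Take $s\in[z_i,z_{i+1}]$, and let $q$ be the fraction of $(z_i,z_i+\Delta/2)$ that lies above $s$. Rectangle $i$ contributes $qf(z_{i+1})-f(z_{i+1})+f(s)$ to the load at $s$. Rectangle $i+1$ contributes $(1-q)f(z_{i+1})$, and no other rectangle contributes. Thus $L_{\nu_f}=f$.

The intervals used have lengths between $\Delta/2$ and $2\Delta$. So they belong to $\mathcal F$, and on them
$$w(l,h)\ge\Delta\phi(x)/4.\tag{19}$$
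The mirror image of this construction gives a second measure $\tilde\nu_f$ with load $f$. Let $\xi$ be $0$ on $(-\infty,-1]$, $1$ on $[1,\infty)$, and linear in between. Define
$$\nu=\nu_{\xi R}+\tilde\nu_{(1-\xi)R},$$
so that $L_\nu=R$.

**Step 3: feasibility.** Write $D=d\nu/d\mu$. We must check that $0\le\lambda(x)+D\le1$.

Suppose $|x|\le2$. By (16), $R=o(\eta)$ and $R'=O(\eta)$ near $x$. Then (18) and (19) give $D=o(1)$, while $\lambda(x)$ stays away from $0$ and $1$.

Suppose $x\ge2$. Only $\nu_{\xi R}$ contributes, and $\xi=1$ at the points involved. Wherever $D\ne0$, we have $x<h<z_{i+1}$ and
$$D\le\frac{16\,R(z_{i+1})_+}{\Delta^3\phi(x)}+\frac{8\,|R'(h)|}{\Delta^2\phi(x)}\le\frac{32\cdot50^3}{T^3}+o(1)\le\frac14+o(1),$$
uniformly in $x$. For $x\le T+3$ the middle inequality follows from (16), which gives $R(s)\le\kappa G(s)\mathbf 1\{s\ge T\}+o(\eta)$, and from the bound on $G$ in (14). For $x\ge T+3$ it follows from $R=C_+$ and (14). Hence $\lambda(x)+D\le1$ for large $\epsilon$.

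For the lower bound, (17) and (18) show that $D\ge0$ when $x\ge T+1-\zeta$. On $[2,T+1-\zeta]$ the function $\lambda$ has a positive minimum. There (16) gives $R\ge-o(\eta)$ and $R'=O(\eta)$, so $D\ge-o(1)$.

The case $x\le-2$ follows by reflection, with $\mu_-$, $1-\lambda$ and $-R$ in place of $\mu_+$, $\lambda$ and $R$. Every property of $\mu$ that we used is preserved by reflection. This establishes (15) and proves (b).

#### 2.1.6 A better mechanism for $\epsilon\ge\log7$

Let $\kappa\le1/7$, $N=2+2\kappa+2\kappa^2$ and $\delta_0=(1-\kappa)/N$. Consider a mechanism that emits four symbols with the following probabilities, each divided by $N$.

| input | symbol 1 | symbol 2 | symbol 3 | symbol 4 |
|---|---|---|---|---|
| $x<-1/4$ | $1+\kappa$ | $\kappa$ | $\kappa^2$ | $\kappa+\kappa^2$ |
| $-1/4\le x\le1/4$ | $\kappa+\kappa^2$ | $1$ | $1$ | $\kappa+\kappa^2$ |
| $x>1/4$ | $\kappa+\kappa^2$ | $\kappa^2$ | $\kappa$ | $1+\kappa$ |

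The middle row sums to $N$. The outer rows sum to $(1+\kappa)(1+2\kappa)=N(1-\delta_0)$. When $|x|>1/4$, the mechanism discloses $x$ with the remaining probability $\delta_0$.

Any two rows $v,v'$ satisfy
$$\sum_j\min(v_j,v'_j/\kappa)\ge N(1-\delta_0).$$
Indeed, $v\le v'/\kappa$ entrywise unless $v$ is the middle row and $v'$ is an outer row. In that case the sum is $1+3\kappa+2\kappa^2=N(1-\delta_0)$. So all but at most $\delta_0$ of the mass of $Q(\cdot|x)$ is dominated by $e^\epsilon Q(\cdot|x')$, and $Q\in\mathcal Q_{\epsilon,\delta_0}$.

Put $q=\Phi(-1/4)=0.40129\ldots$, $p=1-2q=0.19741\ldots$, and
$$V=\mathbb E[X^2;|X|\le1/4]\le c/192<0.0042.$$
By (3), the information of this mechanism is
$$I=\delta_0(1-V)+\frac{2\phi(1/4)^2}N\left[\frac{(1-\kappa^2)^2}{(1+\kappa)^2q+\kappa(1+\kappa)p}+\frac{\kappa^2(1-\kappa)^2}{\kappa(1+\kappa)q+p}\right].$$
Equivalently, $I=\delta_0+(1-\delta_0)t_\epsilon^2\,\Gamma(\kappa)$, where
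$$\Gamma(\kappa)=2\phi(1/4)^2(A_1+A_2)-\frac{V(1+\kappa)}{1+\kappa-2\kappa^2},$$
$$A_1=\frac{(1+\kappa)^2}{(1+2\kappa)(q+\kappa(1-q))},\qquad A_2=\frac{\kappa^2(1+\kappa)}{(1+2\kappa)(\kappa(1+\kappa)q+p)}.$$
At $\kappa=1/7$ we have $A_1>2.086$ and $A_2>0.068$. Also $2\phi(1/4)^2>0.299$. Therefore
$$\Gamma(1/7)>0.299\cdot2.154-0.0042\cdot\tfrac{28}{27}>0.639>2/\pi.$$

On $(0,1/7]$ we have $(\log A_1)'\le2\kappa-(1-q)/(q+\kappa(1-q))<-0.9$. Hence $A_1>2$ and $A_1'<-1.8$ there. Since $A_2/\kappa^2$ is decreasing and at most $1/p$, we have $A_2'\le2\kappa/p<1.5$. The subtracted term of $\Gamma$ is increasing. So $\Gamma$ is decreasing, and it exceeds $2/\pi$ on all of $(0,1/7]$.

This proves (c) for $\delta=\delta_0$. Choosing between two mechanisms by a published coin averages both their values of $\delta$ and their informations. Thus
$$\delta\mapsto I^*(\epsilon,\delta)-\delta-(1-\delta)\tfrac2\pi t_\epsilon^2$$
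is concave. It is nonnegative on $[0,1]$ and positive at $\delta_0$, so it is positive on $(0,1)$. This completes the proof of Theorem 1. $\square$

### 2.2 Proof of Theorem 2

Lemma 3, (6) and Lemma 1(i) give $I^*(\epsilon,0)\le J$, and Section 2.1.2 gives equality. It remains to find the maximizers of $k\mapsto J_k$.

For every $v$, the sequence $F_k-v(1+k\eta)$ is strictly concave by Lemma 2. Taking $v=J$ shows that there is either one maximizer or two consecutive ones. Taking $v=J_2$ and using $J_1=0$ shows that $k=2$ is the only maximizer whenever $J_3<J_2$.

#### 2.2.1 The range $\epsilon\le\log7$

Write $S_3=(-2y,0,2y)$. We use the standard bound
$$\mathbb E[X|X>s]\le s_++c.\tag{20}$$
By (9) and (20), $2y=\phi(y)/(\Phi(-y)+\eta)<y+c$. Hence $y<0.8$ for every $\eta$. If $\eta\ge1/6$, then $2\Phi(-y)\ge1-cy$ gives
$$\frac{J_3}{J_2}=\frac{(1+2\eta)^2e^{-y^2}}{(1+3\eta)(2\Phi(-y)+2\eta)}\le\frac{e^{-y^2}}{\frac{1+3\eta}{1+2\eta}\big(1-\frac{cy}{1+2\eta}\big)}\le\frac{e^{-y^2}}{1.125-0.674y}.$$
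On $[0,1/\sqrt2]$ the function $e^{-y^2}$ is concave. Its tangent at $0.4$ gives
$$e^{-y^2}\le e^{-0.16}(1.32-0.8y)<1.1249-0.681y.$$
On $[1/\sqrt2,0.8]$ it is convex, and $e^{-0.64}<0.53<1.125-0.674\cdot0.8$. So $J_3<J_2$ in both cases, and $k=2$ is the only maximizer for $\epsilon\le\log7$.

#### 2.2.2 The direction of the transitions

The quantity $d_\eta(S_k)$ is a minimum of affine functions of $\eta$, with a unique and locally bounded minimizer. It is therefore differentiable with derivative $\Sigma_k$, and
$$\partial_\eta J_k=-\frac{\Sigma_k+kJ_k}{1+k\eta}.$$
Suppose that $J_k=J_{k+1}=J$ at some $\eta$. Then $\eta<1/6$ by Section 2.2.1, and $\partial_\eta(J_k-J_{k+1})$ has the sign of
$$(\Sigma_{k+1}-\Sigma_k)(1+k\eta)+J-\eta\Sigma_k.$$
By Lemma 2 this is positive if $\eta\Sigma_k<J$, which we check in three cases.

- If $k=2$, then $\eta\Sigma_2=2\eta J<J$.
- If $k=3$, then $\eta\Sigma_3=J\eta(1+3\eta)/(\Phi(-y)+\eta)<J$, because $3\eta^2<0.2<\Phi(-y)$.
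- If $k\ge4$, then $\eta\Sigma_k\le\eta\Sigma_{k+1}<d_\eta(S_{k+1})\le1-J(1+5\eta)<J$. The last step uses
$$J(2+5\eta)\ge\frac2\pi\,\frac{2+5\eta}{(1+2\eta)^2}\ge\frac2\pi\cdot\frac{51}{32}>1.$$

Only finitely many $k$ compete on a compact range of $\epsilon$, and each $J_k$ is continuous. So the maximizer is locally constant away from ties. At a tie it moves from $k$ to $k+1$ as $\epsilon$ increases. In particular, ties have no finite accumulation point.

Finally, $J\to1$ as $\epsilon\to\infty$, while each fixed $J_k$ stays bounded away from $1$. The maximizer therefore runs through $2,3,4,\dots$ in order. The ties are the numbers $\epsilon_2<\epsilon_3<\cdots$. $\square$

## 3 Discussion

Under pure privacy, Theorem 2 solves (1) for all $\epsilon$. Under approximate privacy, Theorem 1 shows that for small and for large $\epsilon$ the slack $\delta$ can recover exactly a fraction $\delta$ of the information lost to privacy. For a known variance $\sigma^2$, rescaling the input divides all informations by $\sigma^2$.

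At $\epsilon=\log7$ more can be recovered, by disclosing only observations far from the center and giving the central ones two symbols of their own. By the concavity argument of Section 2.1.6, for each $\epsilon$ the identity (2) holds either for all $\delta\in(0,1)$ or for none.

We have not determined $I^*(\epsilon,\delta)$ for $0<\delta<1$ and $\log5<\epsilon<\bar\epsilon$. There we have only the bounds in Theorem 1(c) and (d). The first failure of (2) lies between $\log5\approx1.61$ and $\log7\approx1.95$. Our proof gives a very large $\bar\epsilon$, which we have not computed. Identifying the exceptional set, and the optimal mechanisms on it, remains open.

## A Appendix

### A.1 Proof of Theorem 3

Put $I=\delta+(1-\delta)J$, and let $s(x)$ be the point of $S_k$ nearest to $x$. Since $S_k$ is symmetric,
$$m(v)=\delta v+\frac{1-\delta}{1+k\eta}\,\mathbb E\,s(X+v).$$
This function is smooth, with $m'>0$ and $m(0)=0$. By Section 2.1.2, $m'(0)=\mathbb E[XZ]=\mathbb EZ^2=I$.

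*Consistency.* Under $\theta_n$, Chebyshev's inequality gives $\bar Z_1\to m(\theta-\theta_0)$ in probability. The range of $m$ is open, so $v_n:=\theta_n-\tilde\theta\to0$ in probability.

*Asymptotic normality.* Given the first stage, the second-stage outputs are i.i.d. with mean $m(v_n)$. Their variance tends to $I$, and their third absolute moments are bounded on $\{|v_n|\le1\}$. The Berry–Esseen theorem, applied conditionally, gives $\sqrt n(\bar Z_2-m(v_n))\to N(0,I)$ in distribution. Since
$$\hat\theta_n-\theta_n=m^{-1}(\bar Z_2)-m^{-1}(m(v_n)),$$
the mean value theorem gives the limit $N(0,1/I)$.

*Lower bound.* Given $Z_1,\dots,Z_i$, the later outputs are independent of $X_i$. So the score of the whole transcript at a parameter $\vartheta$ is
$$\sum_{i=1}^n\mathbb E_\vartheta[X_i-\vartheta\,|\,Z_1,\dots,Z_i].$$
The terms are martingale differences. By (3), their conditional second moments are at most $I^*(\epsilon,\delta)$. The transcript therefore has information at most $nI^*(\epsilon,\delta)$.

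The van Trees inequality (Gill and Levit, 1995) bounds the Bayes risk below by the reciprocal of the sum of the average model information and the information of the prior. The squared-cosine prior on $[\theta-H/\sqrt n,\theta+H/\sqrt n]$ has information $n\pi^2/H^2$, and the claim follows. $\square$

### A.2 Proof of Lemma 2

A minimizer exists by coercivity. Suppose it has a repeated entry. If $0$ is not an entry, moving one copy to $0$ lowers $d_\eta$. If $0$ is an entry, move one copy to a small $y>0$. This lowers the expectation by at least a constant times $y$ and raises the penalty by at most $\eta y^2$. Both cases contradict minimality. So the entries are distinct, and (9) is the first-order condition.

Write $B_j=(s_j-u_j,s_j+v_j)$, where $u_j$ and $v_j$ are half the distances to the neighboring entries and $u_1=v_k=\infty$. Dividing (9) by $\phi(s_j)$ gives $W(s_j,u_j,v_j)=0$, where
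$$W(s,u,v)=\int_{-u}^vy\,e^{-sy-y^2/2}\,dy-\frac{\eta s}{\phi(s)}.$$
The function $W$ is strictly decreasing in $s$, nonincreasing in $u$ and nondecreasing in $v$.

Let $S\ne S'$ be two increasing solutions, labeled so that $\max_j(s_j'-s_j)>0$. At a maximizing index we have $s_j'>s_j$, $u_j'\ge u_j$ and $v_j'\le v_j$. Then $W(s_j',u_j',v_j')<0$, a contradiction. This proves uniqueness, and symmetry follows by reflection.

Now merge two tuples $S,S'$ into one sorted list. Let $S^{\rm o}$ and $S^{\rm e}$ be the entries in odd and in even positions. An interval containing at least two entries of the list meets both $S^{\rm o}$ and $S^{\rm e}$. An interval containing exactly one entry meets exactly one of them, and exactly one of $S,S'$. By (4),
$$d_\eta(S^{\rm o})+d_\eta(S^{\rm e})\le d_\eta(S)+d_\eta(S').$$

Applied to $S_{k-1}$ and $S_{k+1}$, this gives $2F_k\ge F_{k-1}+F_{k+1}$. Equality would force $S^{\rm o}=S^{\rm e}=S_k$. That is impossible, because the merged list has at least $k+1$ distinct values.

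Applied to $S_k$ and $S_{k+1}$, the inequality and uniqueness give $S^{\rm o}=S_{k+1}$ and $S^{\rm e}=S_k$. So the two tuples interlace, and each positive entry of $S_k$ is followed by an entry of $S_{k+1}$ that is at least as large. By symmetry, $\Sigma_k\le\Sigma_{k+1}$. $\square$

### A.3 Proof of Lemma 4

Take $\epsilon$ so large that $J\ge1/2$, and let $S=S_k$ with $J_k=J$. By Lemma 3 and (12),
$$1-J\le\mu\{U\cap S=\emptyset\}+\sum_jL(s_j)\le\omega\{U\cap S=\emptyset\}+\sum_jb(s_j)=1-J.$$
Equality holds throughout. Hence $r\ge\operatorname{dist}(\cdot,S)$, $\mu$-almost no interval contains two points of $S$, and
$$b(s_j)=L(s_j)=\int_{B_j}\big(r(x)^2-(x-s_j)^2\big)\phi(x)\,dx.\tag{21}$$

Fix $j$ and put $y=(5b(s_j))^{1/3}\ge\eta^{1/3}$. Consider the part of $B_j$ on one side of $s_j$. Let $p$ be its probability, $M$ the integral of $|x-s_j|\phi(x)$ over it, and $z$ its centroid. By (20), $|z|\le|s_j|+1$, so $b(z)\le5b(s_j)=y^3$.

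Adding $z$ to $S$ lowers $\mathbb E\operatorname{dist}(X,S)^2$ by at least $M^2/p$. Since $S$ minimizes the left side of (12), we get $M^2/p\le y^3$. Also $M\ge p^2$, because $\phi\le1/2$. It follows that $p\le y$ and $M\le y^2$.

As $r$ is 1-Lipschitz, the bracket in (21) is at most $r(s_j)^2+2r(s_j)|x-s_j|$. Summing over the two sides of $s_j$ gives
$$y^3/5\le2y\,r(s_j)^2+4y^2r(s_j),$$
so $r(s_j)\ge y/25$. For $x\in B_j$ we have $r(s_j)\le r(x)+|x-s_j|\le2r(x)$. Therefore $r\ge\eta^{1/3}/50=\Delta$ everywhere, which is the first claim.

For the second claim, let $U\in\mathcal F$ meet a compact set $K$, and put $v=\min(|U|,1)$. Then $U$ has a subinterval $U'$ of length $v$ inside the closed 1-neighborhood $K'$ of $K$. Let $s$ be the midpoint of $U'$. All subintervals of $U'$ that contain $s$ lie in $\mathcal F$, so
$$\frac{v^3}{16}\min_{K'}\phi\le L(s)\le\eta(s^2+1).$$
Hence $v=O(\eta^{1/3})$, and so $|U|=O(\Delta)$. $\square$
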